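\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Existence and rigidity of spherical ring patterns]{Existence and rigidity of orthogonal ring patterns in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global existence and rigidity theorems for orthogonal ring patterns in the sphere, where the variational principle is not convex. We show that the Dirichlet problem has exactly one solution in a hemisphere whenever the boundary is shorter than $2\pi$. We also show that the spherical quadrilateral of any non-obtuse tetrahedron is spanned by a ring pattern with any prescribed rectangular combinatorics. It follows that every Euclidean Coxeter tetrahedron generates triply periodic discrete surfaces of constant mean curvature, for every grid of curvature lines, however coarse or fine.
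\end{abstract}

\maketitle

\section{Introduction}

Orthogonal ring patterns generalize Schramm's circle patterns~\cite{Sch}. In the plane they were introduced by Bobenko, Hoffmann and R\"orig~\cite{BHR}, who solved the Dirichlet and Neumann problems with the convex functional of~\cite{BSp}. The case that matters for surfaces in $\R^3$ is the sphere. Spherical ring patterns are the Gauss maps of discrete surfaces of constant mean curvature (cmc)~\cite{BHS,T}, just as circle patterns are the Gauss maps of discrete minimal surfaces~\cite{BHSp}. Bobenko, Hoffmann and Smeenk~\cite{BHS} use this to compute periodic cmc surfaces from the combinatorics of their curvature lines. The central step of their method is a boundary value problem for the rings.

In the sphere the functional is not convex. Bobenko~\cite{B} proved existence and uniqueness in the hyperbolic plane, but in the sphere only existence close to a given circle pattern. Xiong and Xu~\cite{XX} obtained rigidity after replacing the cone angles by a modified total geodesic curvature, and ask about existence and rigidity for the usual angle equations. We prove such theorems for patterns on a disc. They are not perturbative, and rings of both orientations are allowed.

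In Sect.~\ref{sec:rings} we write the equation of spherical ring patterns in an elementary form and derive a maximum principle. Sect.~\ref{sec:dirichlet} treats the Dirichlet problem. Patterns in a hemisphere obey a comparison principle (Theorem~\ref{thm:comparison}), and there is exactly one such pattern for any boundary radii of total boundary length less than $2\pi$ (Theorem~\ref{thm:dirichlet}). Our main Theorem~\ref{thm:main}, in Sect.~\ref{sec:quad}, solves the Neumann problem behind the periodic surfaces. It prescribes the whole boundary quadrilateral, so that the surface closes up, and treats the thickness of the rings as an unknown. In Sect.~\ref{sec:surfaces} we deduce that for every non-obtuse tetrahedron and all $M,N\ge1$ there is a discrete cmc surface with $M\times N$ faces that meets the four face planes orthogonally. For Coxeter tetrahedra and prisms, reflection gives triply and doubly periodic surfaces. We do not claim that these are unique or embedded.

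Several ideas come from the smooth theory. Harmonic maps into a hemisphere were studied by Hildebrandt, Kaul and Widman~\cite{HKW}, and the quotient in our comparison argument is modelled on that of J\"ager and Kaul~\cite{JK}. Minimal discs in a tetrahedron are due to Smyth~\cite{Sm}. Smooth periodic cmc surfaces with reflection symmetry go back to Lawson~\cite{L} and Karcher~\cite{K}; see~\cite{BHeS} for those built from quadrilaterals.

\section{Orthogonal ring patterns in the sphere}
\label{sec:rings}

In this section we describe a ring pattern by one positive number per ring and one global parameter.

Let $\Pi$ be a finite union of unit squares of $\Z^2$ that is homeomorphic to a disc. The even vertices $(m,n)$, those with $m+n$ even, carry rings. The odd vertices carry touching points. Two rings are \emph{neighbors}, $i\sim j$, if they sit at opposite corners of a square of $\Pi$. A ring is \emph{interior} if its vertex is interior to $\Pi$.

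A \emph{ring} has a center $c\in S^2$ and two signed radii, a horizontal one $a$ and a vertical one $b$, with $|a|,|b|<\frac\pi2$ and $a+b>0$. The larger of the two is the outer radius. The other is the inner radius, and its sign is the orientation of the ring.

\begin{definition}[Orthogonal ring patterns]
An \emph{orthogonal ring pattern} on $\Pi$ assigns a ring to every even vertex, and a point $t\in S^2$ with a positively oriented orthonormal tangent frame $(e_1,e_2)$ to every odd vertex, such that along each edge of $\Pi$
\[
 c=\cos a\;t\pm\sin a\;e_1\qquad\text{or}\qquad c=\cos b\;t\pm\sin b\;e_2 .
\]
The first formula applies if the ring lies to the right $(+)$ or left $(-)$ of the odd vertex, the second if it lies above $(+)$ or below $(-)$. The pattern is \emph{hemispherical} if all centers lie in an open hemisphere.
\end{definition}

Thus four circles pass through each interior touching point, opposite ones touch, and neighboring ones are orthogonal. These are the patterns of~\cite{B} with outer radii less than $\frac\pi2$. The orientation condition is expressed by the frames.

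For neighbors we have $\sca{c_i}{c_j}=\cos a_i\cos b_j=\cos b_i\cos a_j$. So $q=\cos b_i/\cos a_i$ does not depend on $i$. We call
\[
 \eta=\frac{1-q}{1+q}\in(-1,1)
\]
the \emph{thickness}. Circle patterns have $\eta=0$, and $\eta\ge0$ means $b_i\ge|a_i|$. Exchanging the two lattice directions (and reflecting the sphere) exchanges $a$ and $b$ and replaces $\eta$ by $-\eta$. Put $\sigma=\frac12(a+b)$ and $\delta=\frac12(b-a)$. Then $\tan\sigma\tan\delta=\eta$, so the rings of thickness $\eta$ are parametrized by $p=\tan\sigma\in(0,\infty)$. We also use
\begin{equation}\label{eq:h}
 h=h(p)=\sqrt{\frac{p^2+\eta^2}{1+p^2}},\qquad \eps=\cos a\cos b .
\end{equation}
The function $h$ is increasing. The addition formulas give
\begin{gather}
 \tan a=\frac{p-\eta/p}{1+\eta},\quad \tan b=\frac{p+\eta/p}{1-\eta},\quad
 \sin a=\frac{h-\eta/h}{1-\eta},\quad \sin b=\frac{h+\eta/h}{1+\eta},\label{eq:radii}\\
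 \frac ph=\frac{\cos\delta}{\cos\sigma},\qquad
 \eps=\frac{(1-\eta^2)p^2}{(1+p^2)(p^2+\eta^2)}=\frac{d\log h}{d\log p}.\label{eq:eps}
\end{gather}

For a ring and an adjacent touching point $t$, transport $\mp e_1$ or $\mp e_2$ along the radius to the center. This gives a unit tangent vector $\tau$ at $c$, the \emph{direction} of $t$, with $t=\cos a\,c+\sin a\,\tau$ or $t=\cos b\,c+\sin b\,\tau$. A square with rings $i,j$ determines two directions $\tau,\tau'$ at $c_i$, listed counter-clockwise in the lattice. Let $\varphi_{ij}$ be the oriented angle from $\tau$ to $\tau'$, and let $J$ be the rotation by $\frac\pi2$.

\begin{lemma}\label{lem:angle}
We have $\varphi_{ij}=2\arctan(p_j/h_i)\in(0,\pi)$.
\end{lemma}

\begin{proof}
By symmetry let $j$ be the upper right neighbor. The two touching points of the square give
\begin{equation}\label{eq:cj}
\begin{aligned}
 c_j&=\cos a_i\cos b_j\,c_i+\cos b_j\,(\sin a_i\,\tau+\tan b_j\,J\tau)\\
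    &=\cos b_i\cos a_j\,c_i+\cos a_j\,(\sin b_i\,\tau'-\tan a_j\,J\tau').
\end{aligned}
\end{equation}
So $\varphi_{ij}$ is the sum of the arguments of the following two numbers, which we factor using \eqref{eq:radii}:
\begin{align*}
 \sin a_i+\mathrm i\tan b_j&=\frac{h_i+\mathrm ip_j}{1-\eta}\Big(1+\frac{\mathrm i\eta}{h_ip_j}\Big),\\
 \sin b_i+\mathrm i\tan a_j&=\frac{h_i+\mathrm ip_j}{1+\eta}\Big(1-\frac{\mathrm i\eta}{h_ip_j}\Big).
\end{align*}
The last factors are complex conjugate.
\end{proof}

\begin{theorem}[Ring pattern equation]\label{thm:equation}
A ring pattern is determined by $p$ and $\eta$ up to rotation. Positive numbers $p_i$ and $\eta\in(-1,1)$ belong to a ring pattern if and only if at every interior ring
\begin{equation}\label{eq:closure}
 \sum_{j\sim i}2\arctan\frac{p_j}{h(p_i)}=2\pi .
\end{equation}
\end{theorem}

\begin{proof}
The sum is a multiple of $2\pi$ in $(0,4\pi)$, so \eqref{eq:closure} is necessary. Conversely, if $\tau'$ is defined by the angle of Lemma~\ref{lem:angle}, the two expressions \eqref{eq:cj} agree. So the rings and frames of one square exist and are unique up to rotation. Adjacent squares share a ring and a frame. They close up around every interior odd vertex, and by \eqref{eq:closure} around every interior ring. Finally, $\Pi$ is simply connected.
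\end{proof}

This is the equation of~\cite{B}, written without elliptic functions. For small rings $h(p)\approx p$, and with $p$ proportional to $e^{\rho}$ it becomes the planar equation of~\cite{BHR}.

Put $k_i=c_i/\sqrt{\eps_i}$. These are the vertices of the two-sphere Koebe nets of~\cite{BHS}. At an interior ring let $\omega_{ij}=\sin\varphi_{ij}/\sum_{l\sim i}\sin\varphi_{il}$. These weights are positive and sum to $1$.

\begin{lemma}\label{lem:flower}
At an interior ring
\begin{equation}\label{eq:jacobi}
 \sum_{j\sim i}\omega_{ij}k_j=\eps_ik_i .
\end{equation}
If $\eta\ge0$, the spherical disc of radius $|a_i|$ about $c_i$ lies in the convex cone spanned by the centers of the four neighbors.
\end{lemma}

\begin{proof}
Let $\tau_1,\dots,\tau_4$ be the directions at $c_i$. Put $s_l=\sqrt q\,\sin a_i$ for the horizontal and $s_l=\sin b_i/\sqrt q$ for the vertical ones. By \eqref{eq:cj} the neighbor $j$ between $\tau_l$ and $\tau_{l+1}$ has
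\[
 k_j=\eps_ik_i+x_j,\qquad x_j\perp c_i,\qquad \sca{x_j}{\tau_l}=s_l,\qquad \sca{x_j}{\tau_{l+1}}=s_{l+1}.
\]
Hence $\sin\varphi_{ij}\,x_j=J(s_{l+1}\tau_l-s_l\tau_{l+1})$. These four vectors sum to zero because $s_{l+1}=s_{l-1}$. This proves \eqref{eq:jacobi}.

Let $\eta\ge0$ and $a_i\ge0$. Then all $s_l\ge s:=\sqrt q\,|\sin a_i|$. Every unit tangent vector is $\xi=\alpha\tau_l+\beta\tau_{l+1}$ for some $l$, with $\alpha,\beta\ge0$ and $\alpha+\beta\ge1$. So $\sca{x_j}{\xi}\ge s$ for some $j$, and the convex hull of the $x_j$ contains the disc of radius $s$. The claim follows from $s/|\eps_ik_i|=|\tan a_i|$. For $a_i<0$ replace the horizontal directions by their negatives. The consecutive angles become $\varphi_{ij}-\pi$, with sum $-2\pi$, and the same argument applies.
\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
Consider a hemispherical pattern. If $\sum_j\omega_{ij}y_j=\eps_iy_i$ at all interior rings and $y\ge0$ on the boundary, then $y\ge0$ everywhere. In particular all centers lie in the convex cone spanned by the boundary centers.
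\end{lemma}

\begin{proof}
Choose $\xi$ with $v_i=\sca{k_i}{\xi}>0$ for all $i$. By \eqref{eq:jacobi}, at an interior ring $y/v$ is a convex combination, with positive coefficients, of its neighboring values. So its minimum is attained on the boundary. For the last claim take $y_i=\sca{k_i}{\zeta}$ with $\zeta\in\R^3$.
\end{proof}

\section{Dirichlet boundary conditions}
\label{sec:dirichlet}

In this section we prescribe $\eta$ and the radii of the boundary rings. The role of convexity is taken over by the following inequality, in which $x_+=\max(x,0)$.

\begin{lemma}\label{lem:ineq}
Let $\varphi,\varphi'\in(0,\pi)$, $e^x=\tan\frac\varphi2/\tan\frac{\varphi'}2$ and $y>0$. Then
\[
 \sqrt{\sin\varphi\sin\varphi'}\,\big(\sinh(y+x)\big)_+\ \ge\ \tfrac12(\sin\varphi+\sin\varphi')\sinh y+(\varphi-\varphi')\cosh y .
\]
\end{lemma}

\begin{proof}
Let $s$ and $\mu$ be the geometric and arithmetic means of $\sin\varphi$ and $\sin\varphi'$, and let $D=\frac12(\varphi-\varphi')$. Then
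\[
 \sin D=s\sinh\tfrac x2,\qquad \mu=s\cosh\tfrac x2\,\cos D,\qquad s\le\mu\le s\cosh x .
\]
If $x\ge0$, then $s\sinh x=2\sin D\cosh\frac x2\ge2\tan D\ge2D$. Together with $s\cosh x\ge\mu$ this gives the claim. If $x<0$, the left hand side divided by $\cosh y$ is
\[
 s\cosh x\,(\tanh y-\tanh|x|)_+\ \ge\ \mu\tanh y-\mu\tanh|x| ,
\]
and $\mu\tanh|x|\le2\mu\tanh\frac{|x|}2=\sin2|D|\le-2D$.
\end{proof}

\begin{theorem}[Comparison]\label{thm:comparison}
Let $p$ and $p'$ describe hemispherical ring patterns on $\Pi$ of the same thickness. If $p\le p'$ on the boundary, then $p\le p'$ everywhere.
\end{theorem}

\begin{proof}
Put $\chi_i=\big(\sinh\log(p_i/p_i')\big)_+$. Let $i$ be an interior ring with $\chi_i>0$, and let $y=\log(h_i/h_i')>0$. From \eqref{eq:h} and \eqref{eq:eps} we get the identity
\[
 \sinh y=\frac{(1-\eta^2)(p_i^2-p_i'^2)}{2h_ih_i'(1+p_i^2)(1+p_i'^2)}=\sqrt{\eps_i\eps_i'}\;\chi_i .
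\]
Apply Lemma~\ref{lem:ineq} to $\varphi_{ij}$ and $\varphi'_{ij}$, for which $y+x=\log(p_j/p_j')$, and sum over $j$. The last terms cancel by \eqref{eq:closure}. The inequality of the means then gives
\[
 \sum_j\sqrt{\omega_{ij}\omega_{ij}'}\;\chi_j\ \ge\ \sqrt{\eps_i\eps_i'}\;\chi_i .
\]
Take positive solutions $v,v'$ of the scalar equation \eqref{eq:jacobi} for the two patterns, as in Lemma~\ref{lem:max}, and put $w=\sqrt{vv'}$. By the Cauchy--Schwarz inequality
\[
 \sum_j\sqrt{\omega_{ij}\omega_{ij}'}\;w_j\ \le\ \sqrt{\eps_i\eps_i'}\;w_i .
\]
So if $\chi/w$ attains a positive maximum at $i$, it attains it at all neighbors of $i$. The maximum propagates to the boundary, where $\chi=0$. Hence $\chi\equiv0$.
\end{proof}

Two consecutive boundary rings share a touching point. The distance between their centers is $|a_i+a_j|$, $|b_i+b_j|$ or $\arccos(\cos a_i\cos b_j)$, according to their position in the lattice. The sum $\mathcal L$ of these distances is the \emph{boundary length}. It depends only on the Dirichlet data.

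\begin{theorem}[Dirichlet problem]\label{thm:dirichlet}
For every $\Pi$, every thickness, and all boundary radii with $\mathcal L<2\pi$ there is a hemispherical ring pattern. It is unique up to rotation.
\end{theorem}

\begin{proof}
Uniqueness follows from Theorem~\ref{thm:comparison}. For existence we may assume $\eta\ge0$.

We begin with a bound. A closed curve of length $\mathcal L<2\pi$ lies in a closed disc of radius $\mathcal L/4$, centered at the midpoint of two points that bisect the curve. By Lemmas~\ref{lem:max} and~\ref{lem:flower}, all centers of a hemispherical pattern lie in this disc, and
\begin{equation}\label{eq:L4}
 |a_i|\le\mathcal L/4<\tfrac\pi2\qquad\text{at interior rings.}
\end{equation}

Let $\eta>0$. Keep $\eta$ fixed and replace the boundary values $a_i$ by $\lambda a_i$ with $0\le\lambda\le1$. This does not increase $\mathcal L$. For $\lambda=0$ there is the \emph{trivial pattern}
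\[
 p\equiv\sqrt\eta,\qquad a\equiv0,\qquad b\equiv\arccos q .
\]
Its ring $(m,n)$ is centered at arc length $nb$ on a fixed great circle. The extreme values of $n$ occur on the boundary, so the centers lie in an arc of length at most $\mathcal L/2<\pi$. Thus the trivial pattern is hemispherical.

By \eqref{eq:eps}, the linearization of \eqref{eq:closure} in $\log p$ is, up to a positive factor, $\sum_j\omega_{ij}y_j-\eps_iy_i$. With zero boundary values it is invertible by Lemma~\ref{lem:max}. So the set of $\lambda$ that admit a hemispherical solution is open. It is closed, because \eqref{eq:L4} confines the $p_i$ to a compact subset of $(0,\infty)$ and the centers stay in a disc of radius $\mathcal L/4$. Hence it contains $\lambda=1$.

For $\eta=0$, solve the problem with the same boundary values of $p$ and small $\eta>0$. Comparison with the trivial pattern gives $p\ge\sqrt\eta$, that is, $h(p)\le p$. Then \eqref{eq:closure} shows that $p$ attains its minimum on the boundary. With this bound and \eqref{eq:L4} we can let $\eta\to0$.
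\end{proof}

The constant $2\pi$ is sharp. On $\Pi=[0,1]\times[0,3]$ the data $a\equiv0$, $b\equiv\frac\pi3$ have $\mathcal L=2\pi$ and force two antipodal centers.

\section{Ring patterns spanning a quadrilateral}
\label{sec:quad}

From now on $\Pi=[0,2M]\times[0,2N]$ with $M,N\ge1$. We label its bottom, right, top and left sides $B,R,T,L$ and impose the Neumann conditions
\begin{equation}\label{eq:neumann}
 \sum_{j\sim i}\varphi_{ij}=\Theta_i=
 \begin{cases}2\pi&\text{at interior rings,}\\ \theta_i&\text{at the four corners,}\\ \pi&\text{at the other boundary rings.}\end{cases}
\end{equation}
Then $e_2$ is constant along each horizontal side, and $e_1$ along each vertical side. So the four sides run along great circles, with normals $n_B=e_2$, $n_T=-e_2$, $n_L=e_1$ and $n_R=-e_1$. At a corner the two normals have scalar product $-\cos\theta_i$. The \emph{signed lengths} $\ell_B,\ell_T$ are the sums of $a_i+a_j$ over consecutive rings of the side, and $\ell_L,\ell_R$ are the sums of $b_i+b_j$.

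Let $E_1,E_2,E_3$ be the standard basis of $\R^3$.

\begin{definition}[Admissible quadrilaterals]\label{def:admissible}
Let $0<\gamma\le\frac\pi2$, put $n_B=E_3$ and $n_T=\sin\gamma\,E_1-\cos\gamma\,E_3$, and consider the lune
\[
 \Lambda=\{x:\sca x{n_B}\ge0,\ \sca x{n_T}\ge0\}.
\]
Let $u_L,u_R\in\Lambda$ be vectors orthogonal to $E_2$ with $\sca{u_L}{u_R}\le1$. Let $n_L$ and $n_R$ be the unit vectors in the directions $u_L+E_2$ and $u_R-E_2$, and define $\Lambda'$ by $n_L,n_R$ in the same way. We call $Q=S^2\cap\Lambda\cap\Lambda'$, with these four normals, an \emph{admissible quadrilateral}.
\end{definition}

On the meridian through a unit vector $w\in\Lambda\cap E_2^\perp$, the set $Q$ is the arc between the directions $w-\sca{u_L}wE_2$ and $w+\sca{u_R}wE_2$. From this one reads off the angles and side lengths of $Q$:
\begin{equation}\label{eq:sides}
 \tfrac\pi2\le\theta_i<\pi,\qquad 0<\ell_L,\ell_R\le\tfrac\pi2,\qquad 0\le\ell_B,\ell_T\le\tfrac\pi2 .
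\end{equation}
Up to isometry, the admissible quadrilaterals with $\ell_B,\ell_T>0$ are the convex quadrilaterals without acute angles that satisfy $\sca{n_B}{n_T}\le0$ and $\sca{n_L}{n_R}\le0$. This description is symmetric in the two directions.

A pattern \emph{spans} $Q$ if it satisfies \eqref{eq:neumann} and has the same corners, angles, normals and side lengths as $Q$. The pattern may fold over the sides of $Q$, and its horizontal sides may run back and forth. We call it \emph{confined} if either $\eta\ge0$ and all centers lie in $\Lambda$, or $\eta\le0$ and all centers lie in $\Lambda'$.

\begin{theorem}[Spanning a quadrilateral]\label{thm:main}
For every admissible quadrilateral $Q$ and all $M,N\ge1$ there is a confined orthogonal ring pattern on $[0,2M]\times[0,2N]$ that spans $Q$.
\end{theorem}

We will show that confinement cannot be lost in a deformation and that it prevents degeneration. A degree argument then completes the proof. If $\eta\le0$, all $a_i$ are positive. Then $\ell_B,\ell_T>0$, and we can exchange the two directions. So it suffices to state the estimates for $\eta\ge0$.

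Let $i$ be a non-corner ring of a side with normal $n$, and let $j,j'$ be its neighbors. Both are interior. Reflection in the side completes them to a flower with equal weights $\omega$, so \eqref{eq:jacobi} gives
\begin{equation}\label{eq:bjacobi}
 \operatorname{pr}(k_j+k_{j'})=2\eps_ik_i ,
\end{equation}
where $\operatorname{pr}$ is the orthogonal projection onto $n^\perp$.

\begin{lemma}\label{lem:strict}
In a confined pattern with $\eta\ge0$ we have $\sca{c_i}{n_B}>0$ for all rings not on the bottom side, and $\sca{c_i}{n_T}>0$ for all rings not on the top side. If $\eta=0$, all centers lie in both $\Lambda$ and $\Lambda'$.
\end{lemma}

\begin{proof}
Put $w_i=\sca{k_i}{n_B}\ge0$. Since all $b_i>0$, the centers of a vertical side move monotonically along the corresponding side of $Q$. So $w>0$ there, except at the bottom corners. For the rings $(m,1)$ we have $\sca{c_i}{n_B}=\sin b_i>0$. If $w$ vanished at an interior ring, it would vanish at its lower left neighbor by \eqref{eq:jacobi}. Repeating this step, we would reach one of the rings just considered. So $w>0$ at all interior rings. At a non-corner ring of the top side, \eqref{eq:bjacobi} gives
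\[
 2\eps_iw_i=\sca{k_j+k_{j'}}{n_B+\cos\gamma\,n_T}>0 .
\]
The argument for $n_T$ is the same.

In particular $\sca{c_i}{n_B+n_T}>0$ for all $i$, so the pattern is hemispherical. If $\eta=0$, all four sides are traversed monotonically and the boundary centers lie in $Q$. By Lemma~\ref{lem:max} so do all centers.
\end{proof}

\begin{lemma}\label{lem:size}
There is a universal constant $b_*<\frac\pi2$ with the following property. In a confined pattern with $\eta\ge0$ we have $q\ge1/\sqrt2$, interior rings have $|a_i|\le\gamma/2$, and all rings except the corners have $b_i\le b_*$.
\end{lemma}

\begin{proof}
By \eqref{eq:sides}, a non-corner ring of a vertical side has $b_i\le\frac\pi4$. Of two consecutive rings on the left side at least one has $b_i\le\frac\pi4$, so $q\ge\cos b_i\ge1/\sqrt2$. The inner disc of an interior ring lies in $\Lambda$ by Lemma~\ref{lem:flower}. Hence $|a_i|\le\gamma/2\le\frac\pi4$ and $\cos b_i=q\cos a_i\ge\frac12$.

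It remains to bound $\eps_i$ from below at a non-corner ring of a horizontal side, say the bottom. Suppose that $\eps_i\to0$ along a sequence of patterns. By \eqref{eq:bjacobi}, $\operatorname{pr}(k_j+k_{j'})\to0$. On $\Lambda$ we have $\sca x{E_1}\ge\sca x{n_T}\ge0$, so $\sca{c_j}{n_T}$ and $\sca{c_{j'}}{n_T}$ tend to zero. The inner discs of $j$ and $j'$ lie in $\Lambda$, so $a_j,a_{j'}\to0$. Therefore the distance $|a_j+a_{j'}|$ between $c_j$ and $c_{j'}$ tends to zero. But $|\operatorname{pr}c_j|=\cos b_j\ge\frac12$ and $|k_j|,|k_{j'}|\ge1$. This contradicts $\operatorname{pr}(k_j+k_{j'})\to0$.
\end{proof}

\begin{lemma}\label{lem:compact}
Fix $M,N$ and consider a sequence of confined patterns with $\eta\ge0$. Suppose that the angles of the spanned quadrilaterals stay away from $\pi$. Then all ratios $h_i/h_j$ are bounded. If in addition the perimeters of the quadrilaterals stay away from $0$, then all $p_i$ stay in a compact subset of $(0,\infty)$.
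\end{lemma}

\begin{proof}
We pass to subsequences freely, and write $\asymp$ for equality up to bounded factors. We have $0\le\sigma,\delta\le b$. So \eqref{eq:eps} and Lemma~\ref{lem:size} give $p_i\asymp h_i$ except at the corners. At a corner, $p_i/h_i\to\infty$ implies $a_i\to\frac\pi2$, and $p_i/h_i\to0$ implies $b_i\to\frac\pi2$.

Let $X$ be the set of rings with $h_i\asymp\max h$, and $X'$ the set of rings with $h_i\asymp\min h$. The boundary equations \eqref{eq:neumann} read $h_i=p_j\cot\frac{\theta_i}2$ at a corner and $h_i^2=p_jp_{j'}$ at the other boundary rings. So a corner lies in $X$ if and only if its neighbor does, and all neighbors of a boundary ring of $X$ lie in $X$. The same holds for $X'$.

Let $i\in X$ be interior, and suppose that neither of its two upper neighbors lies in $X$. Then they are not corners, and their angles $\varphi_{ij}$ tend to $0$. So the angles of both lower neighbors tend to $\pi$. For these, $p_j/h_i\to\infty$ and hence $p_j/h_j\to\infty$. They are therefore the two bottom corners, and $\ell_B=a_j+a_{j'}\to\pi$, contrary to \eqref{eq:sides}. Thus $i$ has an upper neighbor in $X$, and likewise a lower one. It follows that $X$ contains a path from the bottom to the top.

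Similarly, let $i\in X'$ be interior with no right neighbor in $X'$. The angles of the right neighbors tend to $\pi$, so those of the left neighbors tend to $0$. For the latter $p_j/h_j\to0$. They are the two left corners, and $\ell_L\to\pi$, which is impossible. The same holds with left and right exchanged. So $X'$ contains a path from left to right. The graph of rings is planar, so the two paths share a vertex. Hence $\max h\asymp\min h$.

For the second claim suppose that $h\to0$. Then $\eta\to0$ and all $p_i\to0$ by \eqref{eq:h}, so all $\sigma_i\to0$. If $\eta/h\to0$, then all $\delta_i\to0$ too, and the perimeter tends to $0$. If $\eta\asymp h$, then $\tan\delta_i=\eta/p_i$ stays away from $0$. Then eventually all $a_i=\sigma_i-\delta_i$ are negative, contrary to $\ell_B\ge0$. So all $h_i$ stay away from $0$, and by \eqref{eq:radii} so do all $b_i$. Since $\ell_L,\ell_R\le\frac\pi2$, the radii $b_i$ of the corners now stay away from $\frac\pi2$ as well. Thus $p_i\asymp h_i\asymp1$ for all $i$.
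\end{proof}

Let $Q_\gamma$ be the admissible quadrilateral with $u_L=u_R=0$. It is an arc of length $\gamma$, with right angles and $\ell_B=\ell_T=0$. It is spanned by the trivial pattern with $2N\arccos q=\gamma$, and this pattern is confined.

\begin{lemma}\label{lem:start}
Fix $M,N$. For small $\gamma$ the trivial pattern is the only confined pattern that spans $Q_\gamma$.
\end{lemma}

\begin{proof}
Since $\ell_B=0$, we must have $\eta>0$. Put $x_i=\log(p_i/\sqrt\eta)$, which has the sign of $a_i$. Suppose that there are solutions with $x\not\equiv0$ and $\gamma\to0$. On the vertical sides $b_i\le\gamma$, so $\sigma_i,\delta_i\to0$ there. In particular $p_i\asymp h_i$ also at the corners. By Lemma~\ref{lem:compact} all $p_i$ and $h_i$ are comparable. Hence all radii tend to zero, and $\eps_i\to1$.

Since $h(\sqrt\eta)=\sqrt\eta$, equation \eqref{eq:eps} gives $\log(h_i/\sqrt\eta)=\bar\eps_ix_i$ with $\eps_i\le\bar\eps_i\le1$. Here $\Theta_i$ is $\frac\pi2$ times the number of neighbors. So \eqref{eq:neumann} becomes
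\begin{equation}\label{eq:gd}
 \sum_{j\sim i}g(x_j-\bar\eps_ix_i)=0,\qquad g(y)=2\arctan e^y-\tfrac\pi2 .
\end{equation}
The arguments of $g$ are bounded, so the quotients $g(y)/y$ are bounded above and below. Therefore a subsequence of $x/\max|x|$ converges to a function that is harmonic, for positive weights, at all vertices of a finite connected graph. This limit is the constant $1$ or $-1$. Then eventually all $a_i$ have the same strict sign, contrary to $\ell_B=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scale $u_L$ and $u_R$ down to zero, and then decrease $\gamma$. Reversing this gives a path $Q(\lambda)$, $0\le\lambda\le1$, of admissible quadrilaterals from some $Q_\gamma$ with arbitrarily small $\gamma$ to $Q$. On the set of all $(p,\eta)$ with $p_i>0$ and $|\eta|<1$ consider
\[
 F_\lambda(p,\eta)=\Big(\Big(\sum_{j\sim i}\varphi_{ij}-\Theta_i(\lambda)\Big)_i,\ \ \ell_L(p,\eta)-\ell_L(\lambda)\Big).
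\]
It has as many components as variables. A zero of $F_\lambda$ defines a pattern by Theorem~\ref{thm:equation}. We rotate it so that its lower left corner and $n_B$ agree with those of $Q(\lambda)$. Then $n_L$ and $n_T$ agree as well. Let $Z$ be the set of zeros $(\lambda,p,\eta)$ for which the pattern spans $Q(\lambda)$ and is confined.

The set $Z$ is closed. It is compact by Lemmas~\ref{lem:size} and~\ref{lem:compact}, applied after exchanging the directions where $\eta\le0$.

It is also open in the zero set of $F$. Indeed, the angles at the right corners prescribe the scalar products of $n_R$ with $n_B$ and $n_T$. This determines $n_R$ up to the sign of its $E_2$-component, which is nonzero. So a zero close to $Z$ has the normals of $Q(\lambda)$. By continuity it also has its corners and side lengths. It is confined by the strict inequalities of Lemma~\ref{lem:strict}. At a point with $\eta=0$ these hold for both lunes, so $\eta$ may change sign.

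Hence $Z$ has a relatively compact open neighborhood $U$ whose closure contains no other zeros. The Brouwer degree of $F_\lambda$ on the slice $U_\lambda$ is independent of $\lambda$.

For $\lambda=0$ the only zero in $U_0$ is the trivial pattern, by Lemma~\ref{lem:start}. We compute its derivative in the variables $(x,\eta)$. At $x=0$ the linearization of \eqref{eq:gd} is $\sum_{j\sim i}(\dot x_j-q\dot x_i)$, which does not involve $\dot\eta$. It is invertible when $q<1$ is close to $1$, that is, for small $\gamma$. Moreover $\ell_L=2N\arccos q$ has nonzero derivative in $\eta$. So the degree is $\pm1$, and $F_1$ has a zero in $U_1$.
\end{proof}

The cone angles and the thickness alone do not determine a pattern, so Theorem~\ref{thm:comparison} has no direct analog for Neumann data. To see this take $M=2$, right angles and $\eta>0$. The function $f(x)=\log\big(h(\sqrt\eta\,e^x)/\sqrt\eta\big)$ is odd and bounded, with $f'(0)=q$. If $2q^2>1$, the equation $2f(f(x))=x$ has a root $x\neq0$. Assign the values $x,f(x),0,-f(x),-x$ of $\log(p/\sqrt\eta)$ to the columns $m=0,\dots,4$. This solves \eqref{eq:neumann}, and so does the trivial pattern.

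\section{Periodic cmc surfaces}
\label{sec:surfaces}

We recall the surface that belongs to a ring pattern~\cite{BHS}, written in the variables $p$. Its vertices are the rings $(2m,2n)$, its edges are the touching points, and its faces are the remaining rings. For an edge from $i$ to $j$, directed to the right or upwards, with frame $(e_1,e_2)$, put
\begin{equation}\label{eq:Y}
\begin{aligned}
 Y_j-Y_i&=\big(\tfrac1{p_i}+\tfrac1{p_j}\big)e_1,& Y^*_j-Y^*_i&=(p_i+p_j)\,e_1 &&\text{(horizontal)},\\
 Y_j-Y_i&=-\big(\tfrac1{p_i}+\tfrac1{p_j}\big)e_2,& Y^*_j-Y^*_i&=(p_i+p_j)\,e_2 &&\text{(vertical)}.
\end{aligned}
\end{equation}
These differences close up around each face $i$. For $Y^*$ the edges have directions $J\tau_1,\dots,J\tau_4$, and $p_j=h_i\tan\frac{\varphi_{ij}}2$. So they form the convex quadrilateral with exterior angles $\varphi_{ij}$ circumscribed about a circle of radius $h_i$. For $Y$ the same holds with exterior angles $\pi-\varphi_{ij}$, radius $1/h_i$ and the opposite orientation. Thus $Y$ is a net of touching spheres of radii $1/p_j$ with planar faces, and $Y^*$ is its Christoffel dual.

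By \eqref{eq:radii}, after a translation,
\[
 Y^*-\eta Y=\sqrt{1-\eta^2}\;k .
\]
Dual quadrilaterals have mixed area $A(Y,Y^*)=0$. So the mean curvature of $Y$ with respect to the Gauss map $k$, in the sense of~\cite{BPW}, is
\[
 H=-\frac{A(Y,k)}{A(Y)}=\frac{\eta}{\sqrt{1-\eta^2}}
\]
on every face. Up to similarity these are the \emph{discrete cmc surfaces} of~\cite{BHS}. For $\eta=0$ they are the discrete minimal surfaces of~\cite{BHSp}.

We say that the surface meets a plane \emph{orthogonally} along a boundary polygon if the polygon lies in the plane and $k$ is parallel to the plane at its vertices. Reflection in the plane then extends the spheres, the faces and the Gauss map, with the same $H$.

\begin{theorem}[Discrete cmc surfaces in a tetrahedron]\label{thm:tetra}
Let $\Delta\subset\R^3$ be a tetrahedron without obtuse dihedral angles, or the product of a non-obtuse triangle with a half-line. Label its faces $B,R,T,L$ in any way, with $T$ the triangle in the second case. Then for all $M,N\ge1$ there is a discrete cmc surface with $M\times N$ faces that meets the planes of $B,R,T,L$ orthogonally along its bottom, right, top and left boundary polygons.
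\end{theorem}

\begin{proof}
Let $n_B,n_T$ be the outer and $n_L,n_R$ the inner unit normals of the faces. After an isometry $n_B$ and $n_T$ are as in Definition~\ref{def:admissible}. The $E_2$-components of $n_L$ and $n_R$ are nonzero and of opposite signs, and a reflection makes the first one positive. The absence of obtuse angles means precisely that $u_L,u_R\in\Lambda$ and $\sca{u_L}{u_R}\le1$. So the normals define an admissible quadrilateral. Take the pattern of Theorem~\ref{thm:main} and its surface $Y$.

Along each side the edges \eqref{eq:Y} and the vectors $k_i$ are orthogonal to the normal of that side. So $Y$ meets four planes orthogonally, and these are parallel to the faces of $\Delta$. It remains to show that they have no common point, for then a homothety carries them to the face planes of $\Delta$.

We may assume $\eta\ge0$. Translate $Y$ so that the bottom and top planes meet in the axis $\R E_2$. The vertical sides of $Q$ have length at most $\frac\pi2$ and end on $n_T^\perp$, so $\sca{e_2}{n_T}\le0$ along them. By \eqref{eq:Y} the two bottom corners of $Y$ satisfy $\sca Y{n_T}\le0$. They are therefore of the form
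\[
 y_LE_2-r_LE_1\quad\text{and}\quad y_RE_2-r_RE_1,\qquad r_L,r_R\ge0 .
\]
A touching point $t$ of the bottom side is the normalized projection of the center above it. So $\sca t{E_1}>0$ by Lemma~\ref{lem:strict}. Its frame has $e_1=E_3\times t$, whence $\sca{e_1}{E_2}=\sca t{E_1}>0$. Thus $y_L<y_R$. The left and right planes cut the axis at the heights
\[
 y_L-r_L\sca{u_L}{E_1}\le y_L\qquad\text{and}\qquad y_R+r_R\sca{u_R}{E_1}\ge y_R ,
\]
which are different.
\end{proof}

\begin{corollary}
Let $\Delta$ be a Euclidean Coxeter tetrahedron, or the product of a Euclidean Coxeter triangle with a half-line. For every labeling as above and all $M,N\ge1$ there is a triply, respectively doubly, periodic discrete cmc surface without boundary. It is invariant under the reflection group of $\Delta$, and its fundamental piece has $M\times N$ faces.
\end{corollary}

\begin{proof}
All dihedral angles have the form $\pi/\nu$ with an integer $\nu\ge2$, so Theorem~\ref{thm:tetra} applies. The images of the piece under the reflection group fit together along their boundary polygons. Around a corner whose two planes meet at the angle $\pi/\nu$, they close up after $2\nu$ copies. The group contains a lattice of translations of rank three, respectively two.
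\end{proof}

The three Coxeter tetrahedra give the symmetry types of Schwarz' P and D surfaces, of Neovius' surface, and of Schoen's I-WP and F-RD surfaces. The prisms give, among others, those of Lawson's doubly periodic surfaces.

The mean curvature is determined by the solution and may vanish for special data. It never vanishes for a prism, since there $\ell_B=0$ forces $\eta>0$. For a given tetrahedron it can vanish only if $M/N$ and $N/M$ are bounded by a constant depending on $\Delta$. Indeed, in a circle pattern each kite contains the sectors of its two circles, and the areas of the kites add up to the area of $Q$. So $\sum a_i^2$ is bounded. On the other hand, each of the $M+1$ even columns consists of $N+1$ touching circles and joins the bottom of $Q$ to its top. It therefore contributes at least $\mathrm{const}/N$ to this sum. The same argument applies to the rows.

\end{document}
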